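\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\xx}{\langle x\rangle}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ls}{\lesssim}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\div}{\operatorname{div}}

\begin{document}

\title[Dispersion below Coulomb decay]
{Strichartz estimates and optimal dispersion for the magnetic Schr\"odinger
equation below Coulomb decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\geq2$ and let $H=-(\nabla-iA(x))^2$ have a magnetic field of size
$O(|x|^{-\alpha})$, $1<\alpha<2$. In this range global Strichartz estimates are
known to fail. We prove that they all hold, endpoint included, above any energy
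$\lambda^2>0$, with constant $\exp(C\lambda^{-(2-\alpha)/(\alpha-1)})$ as
$\lambda\to0$, provided that $\alpha>3/2$ or that the field is a symbol. The
growth of the constant is optimal, and for $\alpha<3/2$ there are fields for
which the estimates fail at every energy. For all $1<\alpha<2$, with no
regularity of the field, we prove an $L^1$--$L^\infty$ decay estimate with rate
$(\log t)^{-n(\alpha-1)/(2-\alpha)}$. This rate is optimal in even dimensions,
and optimal up to one logarithm in odd dimensions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introd}

Time-decay and Strichartz estimates measure how fast a wave spreads, and much of
the Cauchy and scattering theory of nonlinear dispersive equations rests on
them. For the free Schr\"odinger flow, the work of Strichartz \cite{S}, Ginibre
and Velo \cite{GV}, and Keel and Tao \cite{KT} gives
\begin{equation}\label{eq:free}
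  \|e^{it\Delta}f\|_{L^p_tL^q_x}\leq C\|f\|_{L^2}
\end{equation}
for all admissible couples, that is, for
\begin{equation}\label{eq:admis}
  \frac2p=\frac n2-\frac nq,\qquad p\geq2,\qquad q<\infty .
\end{equation}
We are concerned with the equation
\begin{equation}\label{eq:schro}
  i\partial_tu=Hu,\qquad u(0)=f,\qquad H=H_A=-(\nabla-iA(x))^2,
\end{equation}
in dimension $n\geq2$. The magnetic field is the 2-form $B=dA$, with matrix
$B_{jk}=\partial_jA_k-\partial_kA_j$.

The analogue of \eqref{eq:free} is known for large classes of potentials that
decay faster than $|x|^{-1}$ \cite{EGS,DFVV}, and for potentials homogeneous of
degree $-1$ \cite{FFFP,GYZZ,JZ}; see also \cite{YZ} for several Aharonov--Bohm
poles. On the other side of the Coulomb rate, Fanelli and Garc\'ia \cite{FG},
adapting an idea of \cite{GVV}, showed that every admissible estimate except the
conservation of mass fails for
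\begin{equation}\label{eq:FG}
  A(x)=|x|^{-\alpha}\mathbf Mx,\qquad 1<\alpha<2,\qquad n\geq3,
\end{equation}
where $\mathbf M$ is a suitable anti-symmetric matrix.

This leaves open how much dispersion survives below Coulomb decay. The positive
results for such fields that we know of are local in time \cite{Y,M1}, or
concern weighted $L^2$ norms \cite{IS,CCV}. The global Strichartz theory of
long-range perturbations covers metrics \cite{BT,T,MMT} and repulsive electric
potentials \cite{M2}. First order terms are allowed in \cite{MMT}, but they must
be of short range.

We study this question for all closed, measurable fields such that
\begin{equation}\label{eq:hyp}
  |B(x)|\leq K|x|^{-\alpha},\qquad 1<\alpha<2,
\end{equation}
where $K$ is arbitrary. We use the transversal gauge
\begin{equation}\label{eq:gauge}
  A_k(x)=\int_0^1\sigma x_jB_{jk}(\sigma x)\,d\sigma,
  \qquad x\cdot A=0,\qquad |A|\leq CK|x|^{1-\alpha},
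\end{equation}
and $H$ is defined by its quadratic form. Any other $L^2_{\rm loc}$ potential of
$B$ is gauge equivalent to this one \cite{L}. The relevant parameter at energy
$\lambda^2$ turns out to be
\begin{equation*}
  \Lambda(\lambda):=\big(K\lambda^{\alpha-2}\big)^{\frac1{\alpha-1}}
  =K^{\frac1{\alpha-1}}\lambda^{-\frac{2-\alpha}{\alpha-1}} .
\end{equation*}
Up to a constant, it is the radius of the region where $|A|$ can exceed
$\lambda$, measured in wavelengths. Our first result gives the form that
\eqref{eq:free} takes for these fields.

\begin{theorem}\label{thm:stri}
Let $n\geq2$, let $B$ satisfy \eqref{eq:hyp}, and assume one of the following:
\begin{itemize}
\item[(a)] $\alpha>3/2$;
\item[(b)] $|\partial^kB(x)|\leq K|x|^{-\alpha-|k|}$ for $x\neq0$ and
$|k|\leq k_0$, where $k_0$ is an integer depending only on $n$ and $\alpha$.
\end{itemize}
Then for every admissible couple $(p,q)$ there is $C=C(n,\alpha,p)$ such that
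\begin{equation}\label{eq:main}
  \big\|e^{-itH}e^{-C\Lambda(\sqrt H)}f\big\|_{L^p(\R;L^q)}\leq C\|f\|_{L^2}.
\end{equation}
In particular, for every $\lambda>0$,
\begin{equation}\label{eq:main2}
  \big\|e^{-itH}\mathbf 1_{[\lambda^2,\infty)}(H)f\big\|_{L^p(\R;L^q)}
  \leq Ce^{C\Lambda(\lambda)}\|f\|_{L^2}.
\end{equation}
\end{theorem}

The second result needs neither (a) nor (b), and it includes the low energies.

\begin{theorem}\label{thm:decay}
Let $n\geq2$ and let $B$ satisfy \eqref{eq:hyp}. There is $C=C(n,\alpha,K)$ such
that, for all $t\in\R$,
\begin{equation}\label{eq:decay}
  \big\|e^{-itH}e^{-H}\big\|_{L^1\to L^\infty}
  \leq C\big(\log(2+|t|)\big)^{-\gamma},
  \qquad \gamma:=\frac{n(\alpha-1)}{2-\alpha}.
\end{equation}
\end{theorem}

Here $e^{-H}$ only serves to damp the high energies. The third result concerns
the sharpness of the first two.

\begin{theorem}\label{thm:sharp}
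Let $n\geq2$ and $1<\alpha<2$.
\begin{itemize}
\item[(i)] There is a smooth $A$ with
$|\partial^kA|\leq C_k\xx^{1-\alpha-|k|}$ for all $k$ such that, for each
admissible $(p,q)\neq(\infty,2)$ and all small $\lambda$, the best constant in
\eqref{eq:main2} is at least $\exp(c\lambda^{-(2-\alpha)/(\alpha-1)})$, with
$c>0$.
\item[(ii)] There is an $A$ with the same bounds such that
\begin{equation*}
  \limsup_{t\to\infty}\,(\log t)^{\gamma'}
  \big\|e^{-itH}e^{-H}\big\|_{L^1\to L^\infty}>0,
\end{equation*}
where $\gamma'=\gamma$ if $n$ is even and $\gamma'=\gamma+1$ if $n$ is odd.
\item[(iii)] If $\alpha<3/2$, there is a smooth $A$ with $|B|\leq C\xx^{-\alpha}$
such that $e^{-itH}\mathbf 1_J(H)$ is unbounded from $L^2$ to $L^p(\R;L^q)$ for
every nonempty open interval $J\subset(0,\infty)$ and every admissible
$(p,q)\neq(\infty,2)$.
\end{itemize}
\end{theorem}

\begin{remark}
The potentials \eqref{eq:FG} satisfy (b). Hence the failure found in \cite{FG}
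is due entirely to energies tending to zero. Theorem \ref{thm:sharp} shows that
other fields with the same bounds fail very strongly: their flows have no
polynomial decay rate at all.
\end{remark}

\begin{remark}
By (a) and (iii), if only the size of the field is prescribed, the threshold for
Strichartz estimates at positive energy is $|B|\sim|x|^{-3/2}$. This corresponds
to $|A|\sim|x|^{-1/2}$ rather than to the Coulomb rate. The same exponent is
familiar in long-range scattering theory; see \cite{LT} for magnetic fields and
\cite{DG} for electric ones. We do not settle the borderline case $\alpha=3/2$
in the absence of (b).
\end{remark}

\begin{remark}
The condition $\alpha>1$ cannot be dropped. For $\alpha\leq1$ there are planar
fields with dense point spectrum \cite{MS}.
\end{remark}

We now describe the proofs. At energy $1$ the field is strong in a ball of
radius about $\Lambda$. A Carleman estimate shows that waves leave this ball at a
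cost $e^{C\Lambda}$. We prove it by the spherical energy method of Cardoso--Vodev
\cite{CV} and Datchev \cite{D}, in a gauge covariant form which uses only the
size of $B$. Far from the origin we construct an outgoing parametrix, and we
pass from the parametrix to the solution by the duality scheme of \cite{T,MMT}.
The parametrix is the free kernel times a complex phase, found by integrating
repeatedly along straight lines. For Theorem \ref{thm:decay} no parametrix is
available, and we use the virial identity instead. The principle that
exponential resolvent bounds give logarithmic decay is well known from
\cite{Bu}. The counterexamples are built on harmonic oscillators, as in
\cite{GVV,FG}, and (iii) is a magnetic version of the waveguides of Smith and
Sogge \cite{SS}.

Sections \ref{sec:strong} and \ref{sec:weak} contain the estimates in the two
regions (Lemmas \ref{lem:res} and \ref{lem:ext}). The three theorems are proved
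in Sections \ref{sec:stri}, \ref{sec:decay} and \ref{sec:sharp}.

\section{Preliminaries for the region of strong field}\label{sec:strong}

We write $D_0=-i\nabla$, $D=D_0-A$ and $U(t)=e^{-itH}$, so that $H=D^2$. A norm
without subscript is an $L^2$ norm, and $\mathcal H^{\pm1}$ are the usual Sobolev
spaces. We fix a smooth even cutoff $0\leq\psi\leq1$, equal to $1$ on $[0,1/4]$
and to $0$ on $[1/2,\infty)$, and put $\psi(x)=\psi(|x|)$ for vectors. We often
use the diamagnetic inequalities $|\nabla|v||\leq|Dv|$ and
$|e^{-tH}v|\leq e^{t\Delta}|v|$.

In proving Theorems \ref{thm:stri} and \ref{thm:decay} we may assume that
$A\in C_0^\infty$ and $x\cdot A=0$, as long as the constants depend on $A$ only
through $K$. To see this, average the pull-backs of $A$ by matrices close to the
identity against a smooth probability density, and multiply the result by
$\psi(x/j)-\psi(jx)$. We obtain transversal potentials in $C_0^\infty$ which
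converge to $A$ in $L^2_{\rm loc}$. Their fields satisfy \eqref{eq:hyp}, and (b)
if $B$ does, with $CK$ in place of $K$. The Hamiltonians converge in the strong
resolvent sense \cite[Theorem 4.1]{Si}, so \eqref{eq:main} and \eqref{eq:decay}
pass to the limit. For $A\in C_0^\infty$ the flow and the resolvent preserve the
Schwartz class, which justifies the computations below.

Next, a dilation transforms $\lambda^{-2}H$ into the Hamiltonian with field
$\lambda^{-2}B(x/\lambda)$. This replaces $K$ by $K\lambda^{\alpha-2}$ in
\eqref{eq:hyp} and in (b). It is therefore enough to study energies in $[1/4,4]$
under the assumption
\begin{equation}\label{eq:norm}
  |B(x)|\leq M|x|^{-\alpha},\qquad M\geq M_0,\qquad \Lambda:=M^{\frac1{\alpha-1}},
\end{equation}
where $M_0=M_0(n,\alpha)$ is large. Note that every power of $M$ is
$O(e^{\Lambda})$.

\begin{lemma}\label{lem:res}
Assume \eqref{eq:norm} and let $s>1/2$. For $E\in[1/4,4]$ and $\epsilon\neq0$,
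\begin{equation}\label{eq:res}
  \|\xx^{-s}(H-E-i\epsilon)^{-1}\xx^{-s}\|\leq e^{C\Lambda}.
\end{equation}
Consequently, if $u=U(t)f$ and $f=\mathbf 1_{[1/4,4]}(H)f$, then
\begin{equation}\label{eq:smooth}
  \|\xx^{-s}u\|_{L^2_tL^2_x}+\|\xx^{-s}Du\|_{L^2_tL^2_x}\leq e^{C\Lambda}\|f\|.
\end{equation}
\end{lemma}

\begin{proof}
Let $|\epsilon|\leq1$, let $u$ be a Schwartz function, and put
$f=(H-E-i\epsilon)u$. We use polar coordinates $x=r\omega$ and a large constant
$\tau$ independent of $M$. Set
\begin{equation*}
  \mu(r)=Mr^{1-\alpha},\qquad r_0=M^{-\frac1{2-\alpha}},\qquad
  r_1=(\tau^2M)^{\frac1{\alpha-1}},\qquad \delta=\min\{2\alpha-2,2s-1\}.
\end{equation*}
Then $r\mu\geq1$ for $r\geq r_0$, and $\mu(r_1)=\tau^{-2}$. Define $\phi$ by
$\phi(0)=0$ and $\phi'=\tau\mu\,\psi(r/4r_1)$, so that $0\leq\phi\leq C_\tau\Lambda$.
Define a bounded $C^1$ weight $w$ by $w=r^\alpha$ for $r\leq2r_1$, and
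$rw'/w=\alpha(2r_1/r)^\delta$ for $r\geq2r_1$. Finally, let
\begin{equation*}
  V=E+\phi'^2-\phi''-\frac{(n-1)(n-3)}{4r^2}.
\end{equation*}
We claim that for large $\tau$, with $c>0$ independent of $\tau$,
\begin{equation}\label{eq:weight}
  (wV)'-\frac{w\mu^2}{(2-\alpha)r}\geq c\,w'(1+\phi'^2),\qquad r\geq r_0 .
\end{equation}
On $[r_0,r_1]$ we have $1/r\leq\mu$, and hence
$r(wV)'/w=\alpha E+(2-\alpha)\tau^2\mu^2+O(\tau\mu^2)$. On $[r_1,2r_1]$ the
quantities $\phi'$, $\mu$, $V-E$ and $rV'$ are $O(1/\tau)$. For $r\geq2r_1$ we
have $\phi'=0$, and both $\mu^2$ and $r^{-2}$ are $O(\tau^{-4}(r_1/r)^\delta)$.
This proves \eqref{eq:weight}.

Put $\chi=1-\psi(r/4r_0)$, $v=r^{\frac{n-1}2}e^\phi\chi u$ and
$g=r^{\frac{n-1}2}e^\phi(H-E-i\epsilon)(\chi u)$. Since $x\cdot A=0$,
\begin{equation*}
  g=-v''+2\phi'v'+D_T^*D_Tv-Vv-i\epsilon v,\qquad
  D_T=-ir^{-1}\nabla_\omega-A(r\omega).
\end{equation*}
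By \eqref{eq:gauge}, $\partial_rD_T=-D_T/r-B_T$, where $(B_T)_k=\omega_jB_{jk}$,
so that $|B_T|\leq\mu/r$. With norms in $L^2(S^{n-1})$, let
$F=\|v'\|^2-\|D_Tv\|^2+V\|v\|^2$. Then
\begin{align*}
  (wF)'={}&(w'+4w\phi')\|v'\|^2+\Big(\frac{2w}r-w'\Big)\|D_Tv\|^2+(wV)'\|v\|^2\\
  &+2w\Re\la B_Tv,D_Tv\ra-2w\Re\la g+i\epsilon v,v'\ra .
\end{align*}
We have $2w/r-w'\geq(2-\alpha)w/r$. We apply the Cauchy--Schwarz inequality and
\eqref{eq:weight}, and integrate in $r$. The result is
\begin{equation}\label{eq:carl}
  \int w'(1+\phi'^2)\|v\|^2dr\leq C\int\frac{w^2}{w'}\|g\|^2dr
  +C|\epsilon|\int w\|v\|\|v'\|dr,
\end{equation}
with $C$ independent of $\tau$.

Let $\mathcal A=\{3r_0<r<4r_0\}$. We pair the equation with $\zeta^2u$, where
$\zeta=1$ for $r\leq3r_0$ and $\zeta=0$ for $r\geq4r_0$, and use the diamagnetic
and Poincar\'e inequalities. Since $r_0$ is small, we get
\begin{equation}\label{eq:inner}
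  \|u\|_{L^2(r<2r_0)}+r_0\|Du\|_{L^2(r<2r_0)}
  \ls\|u\|_{L^2(\mathcal A)}+r_0^2\|f\|_{L^2(r<4r_0)} .
\end{equation}
Thus the part of $g$ coming from $[H,\chi]u$ contributes to \eqref{eq:carl} at
most
\begin{equation*}
  Cr_0^{\alpha-3}e^{2\phi(2r_0)}
  \big(\|u\|^2_{L^2(\mathcal A)}+r_0^4\|f\|^2_{L^2(r<4r_0)}\big).
\end{equation*}
The left side of \eqref{eq:carl} is at least
$c\tau^2r_0^{\alpha-3}e^{2\phi(3r_0)}\|u\|_{L^2(\mathcal A)}^2$. We fix $\tau$ so
large that the term with $u$ is absorbed. For $r\geq r_0$, both $1/w'$ and
$w^2/w'$ are at most $e^{C\Lambda}\la r\ra^{2s}$. Using \eqref{eq:inner} again,
we find
\begin{equation*}
  \|\xx^{-s}u\|^2\leq e^{C\Lambda}
  \big(\|\xx^sf\|^2+|\epsilon|\|u\|^2+|\epsilon|\|Du\|^2\big).
\end{equation*}
Now $|\epsilon|\|u\|^2\leq|\la f,u\ra|$ and $\|Du\|^2\leq4\|u\|^2+|\la f,u\ra|$,
and \eqref{eq:res} follows.

The bound for $u$ in \eqref{eq:smooth} follows from \eqref{eq:res} by Kato's
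theory of locally smooth operators \cite[Theorem XIII.30]{RS}. The bound for $Du$
follows from it, because $\|\xx^{-s}Du\|\ls\|\xx^{-s}Hu\|+\|\xx^{-s}u\|$.
\end{proof}

\section{Preliminaries for the region of weak field}\label{sec:weak}

In this section we fix $0<\theta<1$ and $\max\{1/2,1-\theta\}<\kappa<1$. We
consider a smooth real potential $a$, with field $b=da$, such that
\begin{equation}\label{eq:a}
  |\partial^ka|\leq C_k\xx^{-\theta-\kappa|k|},\qquad
  |\partial^kb|\leq C_k\xx^{-1-\theta-\kappa|k|}.
\end{equation}
Only finitely many of these bounds are used, and their number depends only on
$n,\theta,\kappa$. We set $L=i\partial_t-H_a$ and
\begin{equation*}
  \mu=\min\{\theta,\kappa\},\qquad \eta=\mu+\kappa-1>0 .
\end{equation*}
We fix $\nu$ with $\max\{\theta,1-\mu\}<\nu<1$, and put
$\varepsilon=\mu+\nu-1\in(0,\mu)$. Our goal is the following estimate.

\begin{lemma}\label{lem:ext}
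Let $1/2<s<1/2+\min\{\varepsilon,\eta/2\}$, let $(p,q)$ be admissible, and let
$Q\in C_0^\infty(\R^n\setminus\{0\})$. If $u\in C_tL^2$ solves $Lu=G_1+G_2$ on a
time interval, then on that interval
\begin{equation}\label{eq:ext}
  \|Q(D_0)u\|_{L^pL^q}\ls\|u\|_{L^\infty L^2}+\|\xx^{-s}u\|_{L^2L^2}
  +\|G_1\|_{L^1L^2}+\|\xx^sG_2\|_{L^2\mathcal H^{-1}} .
\end{equation}
\end{lemma}

We first construct an approximate solution which leaves a point $y$ with
frequency near a unit vector $e$. Let $y\cdot e\geq0$ and $\rho:=|y|\geq\rho_0$,
where $\rho_0$ is a large constant. Put $R=\rho+t$ and
\begin{equation*}
  \Omega=\{(t,x,y'):\ t\geq0,\ |x-y-2te|\leq R/2,\ |y'-y|\leq\rho/2\}.
\end{equation*}
On $\Omega$ we have $R/3\leq|x|\leq3R$. Moreover, if $(t,x,y')\in\Omega$ and
$0\leq\sigma\leq1$, then $(\sigma t,x_\sigma,y')\in\Omega$, where
$x_\sigma=y'+\sigma(x-y')$. All the estimates below are uniform in $y$ and $e$.

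\begin{lemma}\label{lem:phase}
For every $N$ there is a smooth complex function $\Psi$ on $\Omega$, with
$\Psi(0,x,x)=0$, such that
\begin{equation*}
  \mathcal K(t,x,y')=(4\pi it)^{-n/2}\exp\Big(\frac{i|x-y'|^2}{4t}+i\Psi\Big)
\end{equation*}
satisfies $L\mathcal K=-\mathcal R\mathcal K$ and the following holds. With
$w=\nabla_x\Psi-a(x)$, for $l\leq2$ and all multi-indices $h$,
\begin{gather*}
  |(t\partial_t)^l\partial_{y'}^h\mathcal R|\ls\rho^{-N-\mu|h|}R^{-1-\varepsilon},
  \qquad
  |(t\partial_t)^l\partial_{y'}^hw|\ls\rho^{-\mu|h|}R^{-\theta},\\
  |(t\partial_t)^l\Im\Psi|\ls1,\qquad |t^2\partial_t^2\Psi|\ls R^{1-\mu},\qquad
  |(t\partial_t)^l\partial_{y'}^h\Psi|\ls\rho^{-\mu|h|}\quad(h\neq0).
\end{gather*}
\end{lemma}

\begin{proof}
Let $z'=x-y'$. We take $\Psi=\Phi+\Theta$, where
$\Phi=\int_0^1a(x_\sigma)\cdot z'\,d\sigma$. An integration by parts in $\sigma$
gives
\begin{gather}
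  \nabla_x\Phi=a(x)+w_0,\qquad w_0=\int_0^1\sigma\,b(x_\sigma)z'\,d\sigma,
  \label{eq:w0}\\
  \nabla_{y'}\Phi=-a(y')+\int_0^1(1-\sigma)\,b(x_\sigma)z'\,d\sigma.
  \label{eq:Phiy}
\end{gather}
Since $b$ is anti-symmetric, $z'\cdot w_0=0$. A direct computation then yields
\begin{equation*}
  \mathcal R=\partial_t\Theta+\frac{z'}t\cdot\nabla\Theta+\mathcal N(w),
  \qquad w=w_0+\nabla\Theta,\qquad \mathcal N(w)=w\cdot w-i\div w .
\end{equation*}
The operator $\mathcal JF=t\int_0^1F(\sigma t,x_\sigma,y')\,d\sigma$ is a right
inverse of $\partial_t+(z'/t)\cdot\nabla$. We define
\begin{equation*}
  \Theta_0=0,\qquad \Theta_{j+1}=-\mathcal J\mathcal N(w_j),\qquad
  w_j=w_0+\nabla\Theta_j .
\end{equation*}
For $\Theta=\Theta_J$ the remainder is
$\mathcal R=\mathcal N(w_J)-\mathcal N(w_{J-1})$.

To estimate the iterates, let $\omega_m(R)=R^{-m}$ if $m\leq\nu$, and
$\omega_m(R)=R^{-\nu}\rho^{\nu-m}$ if $m\geq\nu$. We write $F\in S^m$ if
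\begin{equation*}
  |(t\partial_t)^l\partial_x^k\partial_{y'}^hF|\ls R^{-\kappa|k|}\omega_{m+\kappa|h|}(R)
\end{equation*}
for all $l,k,h$. We write $F\in R^{-\mu}S^m$ if these bounds hold with an extra
factor $R^{-\mu}$. Comparing the powers of $R$ and $\rho$, we see that
$R^{-c}\omega_m\leq\omega_{m+c}$ for $c\geq0$, and that
$\omega_m\omega_{m'}\leq R^{-\mu}\omega_{m+m'-\mu}$ for $m,m'\geq\mu$. Hence
\begin{equation}\label{eq:alg}
  S^m\cdot S^{m'}\subset R^{-\mu}S^{m+m'-\mu},\qquad
  \nabla_xS^m\subset R^{-\mu}S^{m+\kappa-\mu}\qquad(m,m'\geq\mu).
\end{equation}
Next we claim that
\begin{equation}\label{eq:gain}
  w_0\in S^\theta,\qquad \nabla_x\mathcal J:R^{-\mu}S^m\to S^{m+\eta}.
\end{equation}
Put $r=\rho+\sigma t$. Then $|x_\sigma|\approx r$ and $\sigma\leq r/R$, so that
$\omega_m(r)\leq\sigma^{-\nu}\omega_m(R)$. Each $x$-derivative falling on
$x_\sigma$ produces a factor $\sigma r^{-\kappa}\leq R^{-\kappa}$. Each
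$y'$-derivative raises the index of $\omega$ by $\kappa$, and
$t\partial_t\mathcal J=\mathcal J+\mathcal Jt\partial_t$. For
$F\in R^{-\mu}S^m$ we thus have
\begin{align*}
  |(t\partial_t)^l\partial_x^k\partial_{y'}^h\nabla\mathcal JF|
  &\ls R^{-\kappa|k|}\,t\int_0^1\sigma r^{-1-\eta}\omega_{m+\kappa|h|}(r)\,d\sigma\\
  &\leq R^{-\kappa|k|}\omega_{m+\eta+\kappa|h|}(R)\int_0^1\sigma^{-\nu}d\sigma .
\end{align*}
The same argument applies to $w_0$, since $|z'|\ls R$ and a derivative falling
on $z'$ gains $R^{-1}$. This proves \eqref{eq:gain}.

We have $\mathcal N(w)-\mathcal N(w')=(w+w')\cdot(w-w')-i\div(w-w')$. By
\eqref{eq:alg}, \eqref{eq:gain} and induction,
\begin{equation*}
  w_j\in S^\theta,\qquad w_j-w_{j-1}\in S^{\theta+j\eta},\qquad
  \mathcal R\in R^{-\mu}S^{\theta+J\eta}.
\end{equation*}
For $J$ large this gives the bounds for $\mathcal R$ and $w$.

If $\Im w_j\in S^\kappa$, then
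\begin{equation*}
  \Im\mathcal N(w_j)=2\Re w_j\cdot\Im w_j-\div\Re w_j\in R^{-\mu}S^{\theta+\kappa-\mu},
\end{equation*}
and therefore $\Im w_{j+1}\in S^{\theta+2\kappa-1}\subset S^\kappa$. Since $w_0$ is
real, this holds for all $j$. In particular
$(t\partial_t)^l\Im\mathcal N(w_j)=O(R^{-1-c})$ with $c>0$, and the bound for
$\Im\Psi$ follows. Finally, $\mathcal N(w_j)\in R^{-\mu}S^\theta$ gives
$|(t\partial_t)^l\Theta|\ls R^{1-\mu}$. As $\theta+\kappa>\nu$, it also gives, for
$h\neq0$,
\begin{equation*}
  |(t\partial_t)^l\partial_{y'}^h\Theta|
  \ls\int_\rho^\infty r^{-\mu-\nu}\rho^{\nu-\theta-\kappa|h|}\,dr\ls\rho^{-\mu|h|}.
\end{equation*}
The function $\Phi$ does not depend on $t$, and
$|\partial_{y'}^h\Phi|\ls\rho^{-\theta-\kappa(|h|-1)}$ by \eqref{eq:Phiy}.
\end{proof}

Fix a real $\chi\in C_0^\infty(\{|\xi-e|<1/100\})$, equal to $1$ for
$|\xi-e|\leq1/200$. Let $\check\chi$ be the convolution kernel of $\chi(D_0)$.

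\begin{lemma}\label{lem:approx}
There is a smooth function $W_y(t,x)$, defined for $t\geq0$, such that
\begin{equation}\label{eq:W}
  W_y(0,x)=\check\chi(x-y),\qquad |W_y(t,x)|\ls\la t\ra^{-n/2},\qquad
  W_y(t,x)=0\ \text{ if }t>3\xx .
\end{equation}
The error $E_y=LW_y$ satisfies
\begin{gather}
  \|E_y(t)\|_{L^2_x}\ls\rho^{-n-1}\la t\ra^{-1-\varepsilon},\label{eq:E1}\\
  \|E_y(\cdot,x)\|_{L^2_t}+\sup_{\tau\in\R}\Big|\int_0^\infty e^{it\tau}E_y(t,x)\,dt\Big|
  \ls\rho^{-n-1}\xx^{-\frac{n+1}2-\varepsilon}.\label{eq:E2}
\end{gather}
\end{lemma}

\begin{proof}
Take $N$ large in Lemma \ref{lem:phase}. With $z=x-y$ and $X=(z-2te)/R$, define
\begin{align*}
  I(t,x)&=\int\mathcal K(t,x,y+h)\,\check\chi(h)\,\psi(h/\sqrt\rho)\,dh,\\
  W_y(t,x)&=\psi(X)I(t,x)+\psi(t)\,\check\chi(z)\big(1-\psi(z/\sqrt\rho)\big).
\end{align*}
The last term vanishes for $t\geq1$, and it is $O(\rho^{-N}\xx^{-N})$ together
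with its derivatives. It is harmless in all the estimates, and we ignore it.

We need one elementary fact. Let $m$ be supported in $|h|\leq\sqrt\rho$, with
$|\partial^km|\ls\rho^{-\mu'|k|}$, where $\mu'=\min\{\mu,1/2\}$. Then
$g=\check\chi m$ is bounded in the Schwartz class, and
\begin{equation}\label{eq:tail}
  |\partial^k\hat g(\xi)|\ls\rho^{-N}\la\xi\ra^{-N}\qquad\text{for }|\xi-e|\geq1/50 .
\end{equation}
Indeed, $\hat g$ is a multiple of $\chi*\hat m$, and
$|\hat m(\xi)|\ls\rho^{n/2}(\rho^{\mu'}|\xi|)^{-j}$ for every $j$. The same holds
with $\nabla\check\chi$ in place of $\check\chi$.

For fixed $(t,x)$ we have $I(t,x)=(e^{it\Delta}g)(z)$, where $g=\check\chi m$ and
$m(h)=\psi(h/\sqrt\rho)e^{i\Psi(t,x,y+h)}$. This proves \eqref{eq:W}. The error is
\begin{equation*}
  E_y=-\psi(X)\int\mathcal R\mathcal K\,\check\chi\,\psi(h/\sqrt\rho)\,dh+[L,\psi(X)]I .
\end{equation*}

\emph{The range $t\leq2\rho$.} Here $|x|\approx\rho$ on the support, so it is
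enough to show that $E_y=O(\rho^{-N})$. For the first term this follows from the
bounds on $\mathcal R$. The commutator involves $I$ and $\nabla I$, which are sums
of terms $(e^{it\Delta}g)(z)$ with $g$ as above, and it is supported where
$|X|\geq1/4$. There $|z-2t\xi|\geq R/8$ whenever $|\xi-e|\leq1/25$. The bound
follows from \eqref{eq:tail} and integration by parts in $\xi$.

\emph{The range $t\geq2\rho$.} We have $[L,\psi(X)]\mathcal K=\Gamma\mathcal K$, with
\begin{equation*}
  \Gamma=i(\nabla\psi)(X)\cdot\frac{\rho X-h}{tR}+\frac{(\Delta\psi)(X)}{R^2}
  +\frac{2i}R\,w\cdot(\nabla\psi)(X)=O(\rho R^{-1-\varepsilon}).
\end{equation*}
Expanding $|z-h|^2$, we can write
\begin{gather*}
  E_y=(4\pi it)^{-n/2}e^{i|z|^2/4t+i\Re\Psi(t,x,y)}\,\mathcal A(t,x),\qquad
  \mathcal A=\int e^{-ih\cdot z/2t}\check\chi(h)m(h)\,dh,\\
  m(h)=\psi(h/\sqrt\rho)\,e^{i|h|^2/4t+i\Psi(t,x,y+h)-i\Re\Psi(t,x,y)}
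  \big(\Gamma-\psi(X)\mathcal R\big).
\end{gather*}
By Lemma \ref{lem:phase}, the parts of $m$ and $t\partial_tm$ containing $\Gamma$
are functions of the above type times $\rho^2R^{-1-\varepsilon}$. On the support
of $\Gamma$ we have $|z/2t-e|\geq1/8$, so \eqref{eq:tail} applies. The parts
containing $\mathcal R$ are small by Lemma \ref{lem:phase}. Thus
\begin{equation*}
  |\mathcal A|+t|\partial_t\mathcal A|\ls\rho^{2-N}R^{-1-\varepsilon}.
\end{equation*}
Since $|x|\approx t$ on the support, this gives \eqref{eq:E1} and the $L^2_t$
bound in \eqref{eq:E2}. For fixed $x$, the times with $|X|\leq1/2$ form an
interval, on which $|z|\geq t$. The second $t$-derivative of the phase is
\begin{equation*}
  \frac{|z|^2}{2t^3}+O(t^{-1-\mu})\geq\frac1{4t}
\end{equation*}
if $\rho_0$ is large. By van der Corput's lemma, the integral in \eqref{eq:E2} is
at most $C|x|^{1/2}|x|^{-n/2}\rho^{2-N}|x|^{-1-\varepsilon}$, as required.
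\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ext}]
\emph{Step 1: localization.} We have
\begin{equation}\label{eq:Ha}
  H_au=-\Delta u+2i\div(au)-i(\div a)u+|a|^2u .
\end{equation}
Since $\nabla a=O(\xx^{-\theta-\kappa})$, the kernel of $[Q(D_0),H_a]$ is
$O(\xx^{-\theta-\kappa}\la x-x'\ra^{-N})$. As $2s\leq\theta+\kappa$, the operator
$\xx^s[Q(D_0),H_a]\xx^s$ is bounded on $L^2$. We may therefore replace $u$ by
$Q(D_0)u$ and assume that $\xx^sG_2\in L^2L^2$. After a finite partition of unity
and a dilation, we may also assume that $u=\chi(D_0)u$.

Let $Y=\{y\cdot e\geq0,\ |y|\geq\rho_0\}$ and $P=\chi(D_0)\mathbf 1_Y\chi(D_0)$. It
is enough to estimate $Pu$. Indeed, the region $y\cdot e<0$ is treated in the same
way after replacing $u(t)$, $a$, $e$ by $\bar u(-t)$, $-a$, $-e$. The ball
$|y|<\rho_0$ contributes at most $C\|\xx^{-s}u\|_{L^p_tL^2}$, which is controlled
by the right side of \eqref{eq:ext}.

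\emph{Step 2: the parametrix.} For $t\geq0$ set
\begin{equation*}
  W(t)f=\int_Y(\chi(D_0)f)(y)\,W_y(t)\,dy,\qquad
  E(t)f=\int_Y(\chi(D_0)f)(y)\,E_y(t)\,dy .
\end{equation*}
Then $W(0)=P$ and $LW=E$. We have $|\chi(D_0)f(y)|\ls\|f\|_{L^{q'}}$ for every
$q\geq2$, so \eqref{eq:E1} gives $\|E(t)\|_{L^2\to L^2}\ls\la t\ra^{-1-\varepsilon}$.
By Duhamel's formula and \eqref{eq:W},
\begin{equation}\label{eq:disp}
  \|W(t)\|_{L^2\to L^2}\ls1,\qquad \|W(t)\|_{L^1\to L^\infty}\ls\la t\ra^{-n/2}.
\end{equation}
Let $\mathcal WF(t)=\int_{t'<t}W(t-t')F(t')\,dt'$, and define $\mathcal EF$ from $E$
in the same way. Then
\begin{equation}\label{eq:LW}
  L\mathcal WF=iPF+\mathcal EF .
\end{equation}
By \eqref{eq:E2}, convolution in time with $E_y(\cdot,x)$ maps both $L^1$ and $L^2$
into $L^2$, and hence also $L^{p'}$ into $L^2$. Its norm is
$O(|y|^{-n-1}\xx^{-(n+1)/2-\varepsilon})$. We integrate in $y$ and $x$ and use
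$s<1/2+\varepsilon$. This gives
\begin{equation}\label{eq:EF}
  \|\xx^s\mathcal EF\|_{L^2L^2}\ls\|F\|_{L^{p'}L^{q'}} .
\end{equation}

\emph{Step 3: duality.} Assume for the moment that
\begin{equation}\label{eq:ret}
  \|\chi(D_0)\mathcal WF\|_{L^pL^q}\ls\|F\|_{L^{p'}L^{q'}} .
\end{equation}
Let $C_T<\infty$ be the norm of $\mathcal W$ from $L^{p'}L^{q'}$ to $L^\infty L^2$
on a time interval of length $T$, and let $v=\mathcal WF$. By the support property
in \eqref{eq:W}, the values of $v$ for $\xx\approx2^j$ and $t$ in an interval of
length $2^j$ depend only on $F$ in a fixed multiple of that interval. We sum over
such intervals, using $p'\leq2$, and then over $j$:
\begin{equation*}
  \|\xx^{-s}v\|^2_{L^2L^2}\ls\sum_{j\geq0}2^{j(1-2s)}C_T^2\|F\|^2_{L^{p'}L^{q'}}
  \ls C_T^2\|F\|^2_{L^{p'}L^{q'}} .
\end{equation*}
The energy identity for \eqref{eq:LW} gives
\begin{equation*}
  \|v\|_{L^\infty L^2}^2\leq2\int\big(|\la v,PF\ra|+|\la v,\mathcal EF\ra|\big)dt
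  \ls(1+C_T)\|F\|^2_{L^{p'}L^{q'}},
\end{equation*}
by \eqref{eq:ret} and \eqref{eq:EF}. Therefore $C_T\ls1$, and
\begin{equation}\label{eq:WF}
  \|\mathcal WF\|_{L^\infty L^2}+\|\xx^{-s}\mathcal WF\|_{L^2L^2}\ls\|F\|_{L^{p'}L^{q'}} .
\end{equation}
Now let $F\in C_0^\infty$. We integrate
$i\partial_t\la u,v\ra=\la Lu,v\ra-\la u,Lv\ra$ up to a time $T$ beyond the
support of $F$, and obtain
\begin{equation*}
  \Big|\int\la Pu,F\ra dt\Big|\leq|\la u(T),v(T)\ra|
  +\int\big(|\la G_1+G_2,v\ra|+|\la u,\mathcal EF\ra|\big)dt .
\end{equation*}
By \eqref{eq:EF} and \eqref{eq:WF}, this proves \eqref{eq:ext} for every couple
for which \eqref{eq:ret} holds.

\emph{Step 4: proof of \eqref{eq:ret}.} For $p>2$, it follows from \eqref{eq:disp},
interpolation and the Hardy--Littlewood--Sobolev inequality. So \eqref{eq:ext} and
\eqref{eq:WF} hold for all $p>2$.

Let $\widetilde W(t)=\chi(D_0)W(t)$. We claim that for admissible couples with $p>2$,
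\begin{equation}\label{eq:two}
  \|\widetilde W(t)f\|_{L^p((0,\infty);L^q)}
  +\|\widetilde W(t)^*f\|_{L^p((0,\infty);L^q)}\ls\|f\| .
\end{equation}
The second bound is dual to the first one in \eqref{eq:WF}. The first follows from
\eqref{eq:ext} applied to $u=W(t)f$. Indeed, $Lu=E(t)f$ is bounded in $L^1L^2$,
and $\|\xx^{-s}u(t)\|\ls\la t\ra^{-s}\|f\|$ by \eqref{eq:W} and \eqref{eq:disp}.

For $n\geq3$ and $p=2$ we apply the argument of \cite[Sections 4--6]{KT} to the
forms
\begin{equation*}
  T_j(F,G)=\iint_{t-t'\approx2^j}\la\widetilde W(t-t')F(t'),G(t)\ra\,dt'dt .
\end{equation*}
That argument needs three inputs. One is the $L^1\to L^\infty$ bound, which is
\eqref{eq:disp}. The other two are the non-endpoint estimates in which $F$, or
$G$, is measured in $L^2_x$, and these are \eqref{eq:two}. It gives
$\sum_j|T_j(F,G)|\ls\|F\|_{L^2L^{q'}}\|G\|_{L^2L^{q'}}$, and hence \eqref{eq:ret}
at the endpoint.
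\end{proof}

\section{Proof of Theorem \ref{thm:stri}}\label{sec:stri}

Fix $\varphi\in C_0^\infty((1/4,4))$ with
$\sum_{\lambda\in2^{\mathbb Z}}\varphi(E/\lambda^2)=1$ for $E>0$. By the diamagnetic
inequalities, $H$ has trivial kernel and its heat kernel has Gaussian upper
bounds. The spectral multiplier theorem \cite{DOS} and the usual Littlewood--Paley
argument then give, for $p,q\geq2$ and $q<\infty$,
\begin{equation*}
  \|u\|_{L^pL^q}^2\ls\sum_{\lambda\in2^{\mathbb Z}}\|\varphi(H/\lambda^2)u\|_{L^pL^q}^2 ,
\end{equation*}
with a constant independent of $A$. We have $\Lambda(2\lambda)\approx\Lambda(\lambda)$.
By scaling, it is therefore enough to prove that
\begin{equation}\label{eq:unit}
  \|u\|_{L^pL^q}\leq e^{C\Lambda},\qquad u=U(t)f,\quad f=\mathbf 1_{[1/4,4]}(H)f,\quad\|f\|=1,
\end{equation}
under \eqref{eq:norm}, with $M$ in place of $K$ in case (b).

\emph{Step 1: splitting the potential.} In case (a), choose
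$1/2<\kappa<\theta<\alpha-1$. Let $\Phi_h(x)=x+\xx^\kappa h$, and let $B^\flat$ be the
average of the pull-backs $\Phi_h^*B$ against a smooth probability density
supported in $|h|\leq1/4$. This form is closed, and
$|\partial^kB^\flat|\ls M\xx^{-\alpha-\kappa|k|}$. Its transversal potential
$A^\flat$ satisfies $|\partial^kA^\flat|\ls M\xx^{1-\alpha-\kappa|k|}$. Cartan's
homotopy formula along the maps $\Phi_{\sigma h}$, $0\leq\sigma\leq1$, gives
$B-B^\flat=dA^\sharp$, with
\begin{equation*}
  |A^\sharp(x)|\ls M|x|^{\kappa-\alpha}\quad\text{for }|x|\geq1,\qquad \alpha-\kappa>1 .
\end{equation*}
After a gauge transformation, $A=A^\flat+A^\sharp$. In case (b), choose any
$0<\theta<\alpha-1$ and $\max\{1/2,1-\theta\}<\kappa<1$, and put $A^\flat=A$,
$A^\sharp=0$.

In both cases let $R_1=C_1M^{1/(\alpha-1-\theta)}$ and
$a=(1-\psi(x/4R_1))A^\flat$. Then $a$ satisfies \eqref{eq:a} with constants
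independent of $M$. Moreover $\|a\|_{L^\infty}+\|\div a\|_{L^\infty}$ is as small
as we wish if $C_1$ is large. We fix $s$ as in Lemma \ref{lem:ext}, with
$2s\leq\alpha-\kappa$ in case (a).

\emph{Step 2: the interior.} By the diamagnetic inequality,
$|u|\leq e^\Delta|e^Hu|$. Hence $\|\xx^{-s}u\|_{L^q}\ls\|\xx^{-s}e^Hu\|$ at each
time. The right side is bounded in $L^\infty_t$, and also in $L^2_t$ by
\eqref{eq:smooth}. It follows that
\begin{equation*}
  \|\psi(x/8R_1)u\|_{L^pL^q}\leq e^{C\Lambda}.
\end{equation*}

\emph{Step 3: the exterior.} Let $\beta$ be a Schwartz function with $\beta(0)=1$
and $\operatorname{supp}\hat\beta\subset[-1,1]$. For $T\geq20$ put
\begin{equation*}
  v=\beta(t/T)\big(1-\psi(x/8R_1)\big)u .
\end{equation*}
Then $v\in L^pL^q$, and $A=a+A^\sharp$ on its support. There
$H_a-H=D\cdot A^\sharp+A^\sharp\cdot D+|A^\sharp|^2$. By \eqref{eq:smooth} we obtain
$(i\partial_t-H_a)v=G_1+G_2$, with
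\begin{equation*}
  \|G_1\|_{L^1L^2}\ls1,\qquad \|\xx^sG_2\|_{L^2\mathcal H^{-1}}\leq e^{C\Lambda},
\end{equation*}
where $G_1$ is the term containing $\beta'$. Choose
$Q\in C_0^\infty(\R^n\setminus\{0\})$ equal to $1$ for $1/10\leq|\xi|^2\leq10$. By
Lemma \ref{lem:ext}, $\|Q(D_0)v\|_{L^pL^q}\leq e^{C\Lambda}$.

The function $v$ is a superposition of waves $e^{-it\tau}$ with $\tau\in[1/5,5]$.
Take $\zeta\in C_0^\infty((1/8,8))$ equal to $1$ on $[1/5,5]$, and let $Z$ be the
space-time multiplier with symbol $\zeta(\tau)(1-Q(\xi))/(\tau-|\xi|^2)$. By
\eqref{eq:Ha},
\begin{equation*}
  (1-Q(D_0))v=Z\big(2i\div(av)-i(\div a)v+|a|^2v+G_1+G_2\big).
\end{equation*}
The symbol of $Z$ is smooth, compactly supported in $\tau$, and of order $-2$ in
$\xi$. Hence $Z$ and $\nabla Z$ have integrable kernels. Moreover $Z$ maps
$L^1L^2+L^2\mathcal H^{-1}$ into $L^p\mathcal H^1\subset L^pL^q$. For $C_1$ large we
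conclude that
\begin{equation*}
  \|(1-Q(D_0))v\|_{L^pL^q}\leq\tfrac12\|v\|_{L^pL^q}+e^{C\Lambda}.
\end{equation*}
Thus $\|v\|_{L^pL^q}\leq e^{C\Lambda}$. Letting $T\to\infty$ and using Step 2, we
obtain \eqref{eq:unit}. \qed

\section{Proof of Theorem \ref{thm:decay}}\label{sec:decay}

The main step is a polynomial decay estimate at unit energy. It is uniform in the
positions of the source and of the target.

\begin{lemma}\label{lem:poly}
Assume \eqref{eq:norm}. There are $\delta\in(0,1/2)$ and an integer $m$, depending
only on $n$ and $\alpha$, such that
\begin{equation*}
  \|U(t)\varphi(H)\|_{L^1\to L^\infty}\leq e^{C\Lambda}\la t\ra^{-\delta}
\end{equation*}
for all $\varphi\in C_0^\infty((1/4,4))$ with $\|\varphi\|_{C^m}\leq1$.
\end{lemma}

\begin{proof}
Write $\varphi(H)=e^{-H}(e^{2H}\varphi(H))e^{-H}$. The kernel of $e^{-H}$ is bounded
by a Gaussian, which we cut into pieces supported in unit balls. It is then enough
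to prove that, for $t$ large,
\begin{equation}\label{eq:balls}
  |\la U(t)\varphi(H)h,k\ra|\leq e^{C\Lambda}t^{-\delta}.
\end{equation}
Here $h$ and $k$ have $L^2$ norm $1$ and are supported in unit balls with arbitrary
centres $x_0$ and $y_0$. By taking adjoints and complex conjugates, we may assume
that $|x_0|\leq|y_0|$.

Put $\theta=\alpha-1$, $g=\varphi(H)h$ and $u(t)=U(t)g$. Finite speed of propagation
for $\cos(t\sqrt H)$ gives $\|\la x-x_0\ra^2g\|\ls1$. Since $\theta<1$, the Sobolev
(or Hardy) and diamagnetic inequalities give
\begin{equation}\label{eq:hardy}
  \||x|^{-\theta}v\|\ls\|\xx^{-\theta}v\|+\|\xx^{-\theta}Dv\|.
\end{equation}
In particular $\|u(t)\|_{\mathcal H^1}\ls M$. From
$\xx^{-\theta}\leq t^{-\theta/4}+t^{1/4}\xx^{-1}$ and \eqref{eq:smooth} we get
\begin{equation}\label{eq:avg}
  \int_0^t\big(\|\xx^{-\theta}u\|+\|\xx^{-\theta}Du\|\big)dt'\leq e^{C\Lambda}t^{1-\theta/4}.
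\end{equation}

Let $\mathcal D=(x\cdot D_0+D_0\cdot x)/2$. In the transversal gauge,
\begin{equation*}
  i[H,|x|^2]=4\mathcal D,\qquad i[H,\mathcal D]=2H+\mathcal V,\qquad
  \mathcal V=D\cdot B_*+B_*\cdot D,
\end{equation*}
where $(B_*)_k=x_jB_{jk}$, so that $|B_*|\leq M|x|^{-\theta}$. We split the integrals
at $|x|=1$ and use \eqref{eq:hardy} to obtain
\begin{equation*}
  |\la u,\mathcal Vv\ra|\ls M\big(\|\xx^{-\theta}u\|+\|\xx^{-\theta}Du\|\big)
  \big(\|v\|+\|Dv\|\big).
\end{equation*}
Given a Schwartz function $k_1$, consider
$G(t')=\la u(t'),|x|^2U(t'-t)k_1\ra$. Taylor's formula reads
$G(0)=G(t)-tG'(t)+\int_0^tt'G''(t')\,dt'$. The localization of $g$ gives
$G(0)=|x_0|^2\la u(t),k_1\ra+O(\la x_0\ra\|k_1\|)$. Together with \eqref{eq:avg},
this yields
\begin{equation}\label{eq:virial}
  \big|\la u(t),(|x|^2-|x_0|^2-4t\mathcal D+4t^2H)k_1\ra\big|
  \leq e^{C\Lambda}\big(\la x_0\ra+t^{2-\theta/4}\big)\|k_1\|_{\mathcal H^1}.
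\end{equation}

Let $L=t^\delta$ and $k_L=\psi(D_0/L)k$. Then $|\la u(t),k-k_L\ra|\ls M/L$, and it
remains to estimate $\la u(t),k_L\ra$.

Suppose first that $|y_0|\leq t^{1/2}$. We use \eqref{eq:virial} with $k_1=k_L$ and
with $\varphi(E)/E$ in place of $\varphi(E)$. The term containing $H$ is then
$4t^2\la u(t),k_L\ra$, and the other terms on the left are $O(Lt^{3/2})$. Hence
$|\la u(t),k_L\ra|\leq e^{C\Lambda}Lt^{-\theta/4}$.

Suppose now that $|y_0|\geq t^{1/2}$, and put
\begin{equation*}
  O(\xi)=\frac{|y_0|^2-|x_0|^2-4t\,y_0\cdot\xi+4t^2|\xi|^2}{t(t+|y_0|)} .
\end{equation*}
On each line parallel to $y_0$, this is a quadratic polynomial whose two leading
coefficients have absolute values adding up to $4$. So for $0<\sigma<1$ the set
$\{|\xi|\leq L,\ |O(\xi)|\leq\sigma\}$ has measure at most $CL^{n-1}(L\sigma)^{1/2}$.
We take $\sigma=L^{-2n-3}$ and write $k_L=k_2+O(D_0)k_1$, where
\begin{equation*}
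  \hat k_2=\psi(\xi/L)\,\psi(O/\sigma)\,\hat k,\qquad
  \hat k_1=\psi(\xi/L)\,\frac{1-\psi(O/\sigma)}O\,\hat k .
\end{equation*}
Since $|\hat k|\ls1$, we have $\|k_2\|\ls1/L$. The multiplier defining $k_1$ has
derivatives bounded by powers of $L$, so
$|k_1|+|\nabla k_1|\ls L^C\la x-y_0\ra^{-n-3}$. The operator in \eqref{eq:virial}
equals
\begin{equation*}
  t(t+|y_0|)\,O(D_0)+(|x|^2-|y_0|^2)-4t(\mathcal D-y_0\cdot D_0)
  -4t^2(D\cdot A+A\cdot D_0).
\end{equation*}
We have $\|Ak_1\|+\|A\cdot D_0k_1\|\ls ML^C|y_0|^{-\theta}$. Thus the last three terms
contribute at most $CML^C(|y_0|+t+t^2|y_0|^{-\theta})$ to \eqref{eq:virial}. Dividing
by $t(t+|y_0|)$ and using $|x_0|\leq|y_0|$, we obtain
\begin{equation*}
  |\la u(t),O(D_0)k_1\ra|\leq e^{C\Lambda}L^Ct^{-\theta/4}.
\end{equation*}
In both cases \eqref{eq:balls} follows if $\delta$ is small enough.
\end{proof}

We can now prove Theorem \ref{thm:decay}. For bounded $t$ it follows from the
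diamagnetic inequality, so let $|t|$ be large. We use the dyadic partition of
Section \ref{sec:stri} and split it at a level $\lambda_t\leq1$. The sum of the
pieces with $\lambda\leq\lambda_t$ is a bounded function of $H$ supported in
$[0,4\lambda_t^2]$. Its $L^1\to L^\infty$ norm is at most
$C\|e^{-H/\lambda_t^2}\|_{L^1\to L^2}^2\ls\lambda_t^n$. To the other pieces we apply
Lemma \ref{lem:poly}, after scaling. We get
\begin{align*}
  \|U(t)e^{-H}\|_{L^1\to L^\infty}
  &\ls\lambda_t^n+\sum_{\lambda>\lambda_t}\lambda^ne^{-\lambda^2/8}
  e^{C\Lambda(\lambda)}(\lambda^2|t|)^{-\delta}\\
  &\ls\lambda_t^n+e^{C\Lambda(\lambda_t)}|t|^{-\delta}.
\end{align*}
Choose $\lambda_t$ so that $C\Lambda(\lambda_t)=\frac\delta2\log|t|$. Then
$\lambda_t^n\approx(\log|t|)^{-\gamma}$, and \eqref{eq:decay} follows. \qed

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

Each example is a sum $A=\sum_RA_R$ over $R=10,10^2,10^3,\dots$. The terms have
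disjoint supports, contained in regions where $|x|\approx R$.

For (i) and (ii) we put $\omega=R^{2-\alpha}$ and use two kinds of traps.

\emph{Rings} (any $n$; we set $d=n-1$). Write $x=(r\cos\phi,r\sin\phi,z)$ with
$z\in\R^{n-2}$, and let $e_\phi$ be the unit angular vector. With
$X=(r/R-1,z/R)\in\R^d$, define
\begin{equation*}
  A_R=\frac{\psi(X)}R\Big(\omega^2(1+|X|^2)+\frac{R^2}{4r^2}\Big)^{1/2}e_\phi,\qquad
  \iota g=(2\pi R^{n-1}r)^{-1/2}\psi(2X)g(X).
\end{equation*}

\emph{Balls} ($n$ even; we set $d=n$). Let $\mathbf J$ be an anti-symmetric
orthogonal matrix. With $X=x/R-e_1$, and for radial $g$, define
\begin{equation*}
  A_R=\frac\omega R\,\psi(X)\,\mathbf JX,\qquad \iota g=R^{-n/2}\psi(2X)g(X).
\end{equation*}

In both cases $|\partial^kA|\leq C_k\xx^{1-\alpha-|k|}$ and $\div A=0$. The functions
$\iota g$ are constant along $A$, so $H$ acts on them as $-\Delta+|A|^2$. Let
$\mathfrak h=-\Delta_X+\omega^2|X|^2$ on $L^2(\R^d)$. Its eigenvalues are
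$\omega(2j+d)$, $j\geq0$. Put $c_0=\omega^2$ for rings and $c_0=0$ for balls. A direct
computation shows that
\begin{equation*}
  H\iota g=R^{-2}\iota(\mathfrak h+c_0)g
\end{equation*}
up to terms supported in $|X|\geq1/8$, which come from the cutoff $\psi(2X)$.

Let $\mathcal G$ be the spectral subspace where $\mathfrak h\leq\omega^2/400$. Its
classically allowed region is $|X|\leq1/20$. By Agmon's estimate,
$\|g\|_{\mathcal H^1(|X|\geq1/8)}\ls e^{-c\omega}\|g\|$ for $g\in\mathcal G$. For such
$g$ we therefore have $\|\iota g\|=(1+O(e^{-c\omega}))\|g\|$ and
\begin{equation}\label{eq:quasi}
  \|H\iota g-R^{-2}\iota(\mathfrak h+c_0)g\|\ls e^{-c\omega}\|g\|.
\end{equation}
By Duhamel's formula, for $|t|\leq e^{c\omega/2}$,
\begin{equation}\label{eq:long}
  \|U(t)\iota g-\iota e^{-it(\mathfrak h+c_0)/R^2}g\|\ls e^{-c\omega/2}\|g\| .
\end{equation}

\emph{Proof of} (i). We use rings. Let $g$ be the normalized ground state of
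$\mathfrak h$, let $v=\iota g$, and put $E=R^{-2}(\omega^2+d\omega)\approx R^{2-2\alpha}$.
Given a small $\lambda$, choose $R$ so that $2\lambda^2\leq E\ls\lambda^2$. Then
$\omega\approx\lambda^{-(2-\alpha)/(\alpha-1)}$. By \eqref{eq:quasi}, the function
$f=\mathbf 1_{[\lambda^2,\infty)}(H)v$ satisfies $\|f-v\|\ls\lambda^{-2}e^{-c\omega}$.
By \eqref{eq:long}, $|\la U(t)f,v\ra|\geq1/2$ for $|t|\leq e^{c\omega/2}$. Since
$\|v\|_{L^{q'}}\ls R^{n/2}$, we conclude that
\begin{equation*}
  \|U(t)f\|_{L^pL^q}\gtrsim R^{-n/2}e^{c\omega/(2p)} ,
\end{equation*}
which proves (i).

\emph{Proof of} (ii). We use balls if $n$ is even and rings if $n$ is odd. Let
$g=\exp(-\epsilon^2\omega^2|X|^2)$, where $\epsilon$ is a small constant, and let
$f=\iota g$. For large $\omega$ we have
$\la\mathfrak hg,g\ra\ls\epsilon^2\omega^2\|g\|^2$. Hence the component of $g$
orthogonal to $\mathcal G$ has norm $O(\epsilon)\|g\|$. Also
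$\|(1-e^{-H})f\|\leq\|Df\|\ls R^{1-\alpha}\|f\|$. If $t$ is an integer multiple of
$\pi R^2/\omega$, then $e^{-it\mathfrak h/R^2}$ is a scalar. Choose such a $t$ with
$\frac12e^{c\omega/2}\leq t\leq e^{c\omega/2}$. By \eqref{eq:long},
$|\la U(t)e^{-H}f,f\ra|\geq\|f\|^2/2$ if $\epsilon$ is small and $R$ is large.
Therefore
\begin{equation*}
  \|U(t)e^{-H}\|_{L^1\to L^\infty}\gtrsim\frac{\|f\|_{L^2}^2}{\|f\|_{L^1}^2}
  \approx\frac{\omega^d}{R^n}=\omega^{-\gamma-(n-d)} .
\end{equation*}
Since $\omega\approx\log t$, this proves (ii).

\emph{Proof of} (iii). As $\alpha<3/2$, we can choose $\beta$ with
$2\alpha/3<\beta<1$. We now put $\omega=R^{-\beta}$ and $\ell=R^{2\beta-\alpha}$. Then
$\omega\ell^2=R^{3\beta-2\alpha}$ is a positive power of $R$. With $x=(x_1,x')$, let
\begin{equation*}
  A_R=-\omega^2|x'|^2\,\psi(x'/\ell)\,\psi(x_1/R-1)\,e_1 .
\end{equation*}
The field involves only the $x'$-derivatives of $A_R$, so its size is
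$O(\omega^2\ell)=O(R^{-\alpha})$. Where both cutoffs equal $1$,
\begin{equation*}
  H=-\partial_1^2-\Delta_{x'}-2i\omega^2|x'|^2\partial_1+\omega^4|x'|^4 .
\end{equation*}
Choose $k>0$ with $k^2\in J$, and put $\varpi=\omega\sqrt{2k}$. Define
\begin{equation*}
  v(t,x)=c_R\,e^{ikx_1-it(k^2+(n-1)\varpi)}\,
  \psi\Big(\frac{x_1-R-2kt}{\sqrt R}\Big)\,e^{-\varpi|x'|^2/2}\,\psi(2x'/\ell),
\end{equation*}
where $c_R$ is such that $\|v(t)\|=1$. For $0\leq t\leq R/(20k)$ and $R$ large, $v$ is
supported where the above formula for $H$ holds. The Gaussian is the ground state of
$-\Delta_{x'}+2k\omega^2|x'|^2$. Since $\beta>1/2$, it follows that
\begin{gather*}
  \|(i\partial_t-H)v\|\ls R^{-1}+\omega R^{-1/2}+\omega^2+e^{-c\omega\ell^2}\ls R^{-1},\\
  \|(H-k^2)v(0)\|\ls R^{-1/2}.
\end{gather*}
Let $f=\mathbf 1_J(H)v(0)$. The second bound shows that $\|f-v(0)\|\to0$ as
$R\to\infty$. The first then gives $|\la U(t)f,v(t)\ra|\geq1/2$ for $0\leq t\leq cR$,
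with $c=c(k)>0$. Put $\sigma=1/2-1/q>0$. We have
$\|v(t)\|_{L^{q'}}\approx(R^{1/2}\omega^{-(n-1)/2})^\sigma$, and $1/p=n\sigma/2$ by
\eqref{eq:admis}. Hence
\begin{equation*}
  \|U(t)f\|_{L^pL^q}\gtrsim R^{\frac1p-\frac\sigma2-\frac{(n-1)\beta\sigma}2}
  =R^{\frac{(n-1)(1-\beta)\sigma}2}\longrightarrow\infty ,
\end{equation*}
while $\|f\|\leq1$. This proves (iii). \qed

\begin{thebibliography}{99}

\bibitem{BT} J.-M. Bouclet and N. Tzvetkov, On global Strichartz estimates for
non-trapping metrics, \emph{J. Funct. Anal.} 254 (2008).

\bibitem{Bu} N. Burq, D\'ecroissance de l'\'energie locale de l'\'equation des ondes
pour le probl\`eme ext\'erieur et absence de r\'esonance au voisinage du r\'eel,
\emph{Acta Math.} 180 (1998).

\bibitem{CCV} F. Cardoso, C. Cuevas and G. Vodev, High frequency resolvent estimates
for perturbations by large long-range magnetic potentials and applications to
dispersive estimates, \emph{Ann. Henri Poincar\'e} 14 (2013).

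\bibitem{CV} F. Cardoso and G. Vodev, Uniform estimates of the resolvent of the
Laplace--Beltrami operator on infinite volume Riemannian manifolds II,
\emph{Ann. Henri Poincar\'e} 3 (2002).

\bibitem{DFVV} P. D'Ancona, L. Fanelli, L. Vega and N. Visciglia, Endpoint Strichartz
estimates for the magnetic Schr\"odinger equation, \emph{J. Funct. Anal.} 258 (2010).

\bibitem{D} K. Datchev, Quantitative limiting absorption principle in the
semiclassical limit, \emph{Geom. Funct. Anal.} 24 (2014).

\bibitem{DG} J. Derezi\'nski and C. G\'erard, \emph{Scattering Theory of Classical
and Quantum $N$-Particle Systems}, Springer, 1997.

\bibitem{DOS} X. T. Duong, E. M. Ouhabaz and A. Sikora, Plancherel-type estimates and
sharp spectral multipliers, \emph{J. Funct. Anal.} 196 (2002).

\bibitem{EGS} M. B. Erdo\u{g}an, M. Goldberg and W. Schlag, Strichartz and smoothing
estimates for Schr\"odinger operators with almost critical magnetic potentials in
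three and higher dimensions, \emph{Forum Math.} 21 (2009).

\bibitem{FFFP} L. Fanelli, V. Felli, M. A. Fontelos and A. Primo, Time decay of
scaling critical electromagnetic Schr\"odinger flows, \emph{Comm. Math. Phys.} 324
(2013).

\bibitem{FG} L. Fanelli and A. Garc\'ia, Counterexamples to Strichartz estimates for
the magnetic Schr\"odinger equation, arXiv:0904.1129.

\bibitem{GYZZ} X. Gao, Z. Yin, J. Zhang and J. Zheng, Decay and Strichartz estimates
in critical electromagnetic fields, arXiv:2003.03086.

\bibitem{GV} J. Ginibre and G. Velo, The global Cauchy problem for the nonlinear
Schr\"odinger equation revisited, \emph{Ann. Inst. H. Poincar\'e Anal. Non
Lin\'eaire} 2 (1985).

\bibitem{GVV} M. Goldberg, L. Vega and N. Visciglia, Counterexamples of Strichartz
inequalities for Schr\"odinger equations with repulsive potentials, \emph{Int. Math.
Res. Not.} (2006).

\bibitem{IS} T. Ikebe and Y. Sait\=o, Limiting absorption method and absolute
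continuity for the Schr\"odinger operator, \emph{J. Math. Kyoto Univ.} 12 (1972).

\bibitem{JZ} Q. Jia and J. Zhang, Strichartz estimates for the Schr\"odinger equation
in high dimensional critical electromagnetic fields, arXiv:2412.02296.

\bibitem{KT} M. Keel and T. Tao, Endpoint Strichartz estimates, \emph{Amer. J. Math.}
120 (1998).

\bibitem{L} H. Leinfelder, Gauge invariance of Schr\"odinger operators and related
spectral properties, \emph{J. Operator Theory} 9 (1983).

\bibitem{LT} M. Loss and B. Thaller, Scattering of particles by long-range magnetic
fields, \emph{Ann. Physics} 176 (1987).

\bibitem{MMT} J. Marzuola, J. Metcalfe and D. Tataru, Strichartz estimates and local
smoothing estimates for asymptotically flat Schr\"odinger equations, \emph{J. Funct.
Anal.} 255 (2008).

\bibitem{MS} K. Miller and B. Simon, Quantum magnetic Hamiltonians with remarkable
spectral properties, \emph{Phys. Rev. Lett.} 44 (1980).

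\bibitem{M1} H. Mizutani, Strichartz estimates for Schr\"odinger equations with
variable coefficients and unbounded potentials, \emph{Anal. PDE} 6 (2013).

\bibitem{M2} H. Mizutani, Strichartz estimates for Schr\"odinger equations with
slowly decaying potentials, \emph{J. Funct. Anal.} 279 (2020).

\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics IV},
Academic Press, 1978.

\bibitem{Si} B. Simon, Maximal and minimal Schr\"odinger forms, \emph{J. Operator
Theory} 1 (1979).

\bibitem{SS} H. F. Smith and C. D. Sogge, On Strichartz and eigenfunction estimates
for low regularity metrics, \emph{Math. Res. Lett.} 1 (1994).

\bibitem{S} R. Strichartz, Restrictions of Fourier transforms to quadratic surfaces
and decay of solutions of wave equations, \emph{Duke Math. J.} 44 (1977).

\bibitem{T} D. Tataru, Parametrices and dispersive estimates for Schr\"odinger
operators with variable coefficients, \emph{Amer. J. Math.} 130 (2008).

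\bibitem{Y} K. Yajima, Schr\"odinger evolution equations with magnetic fields,
\emph{J. Analyse Math.} 56 (1991).

\bibitem{YZ} M. Yang and J. Zhang, Strichartz estimates for Schr\"odinger equations
with the multipole Aharonov--Bohm Hamiltonian, arXiv:2605.24361.

\end{thebibliography}

\end{document}
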